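\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{\mathrm{(d)}}{=}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the spectra of generalized Laguerre semigroups, exponential functionals and harmonic potential measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Laguerre semigroups describe the Ornstein--Uhlenbeck processes of positive self-similar Markov processes without upward jumps. Their invariant laws are those of remainder variables of subordinators. We determine the $L^2$ spectrum of every such semigroup. There is always a spectral gap, whose value we give, and we characterize compactness. We then express, through the harmonic potential measure, the exact time after which the eigenfunction expansion converges on the whole of $L^2$. This time is finite if and only if the mean relative undershoot of the subordinator at small levels stays away from one. It is zero if and only if that quantity tends to zero. We also find the essential spectral radius and the spectral gap of the semigroup whose invariant law is the exponential functional of an arbitrary subordinator.
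\end{abstract}

\section{Introduction and main results}

Consider a subordinator $\xi$, which may be killed by a jump to $+\infty$, with non-zero Laplace exponent
\[
\phi(\lambda)=q+a\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\Pi(dx),\qquad \lambda\ge0 .
\]
Put $\overline\Pi(x)=q+\Pi(x,\infty)$, $M_0=1$ and $M_n=\phi(1)\cdots\phi(n)$. The exponential functional $I=\int_0^\infty e^{-\xi_s}ds$ has moments $n!/M_n$, see \cite{CPY}. Bertoin and Yor \cite{BY1} showed that $(M_n)$ is the moment sequence of a positive variable $R$, called the remainder, and that for independent $I$ and $R$
\begin{equation}\label{fact}
IR\eqd\mathbf e,
\end{equation}
with $\mathbf e$ standard exponential.

Alili, Jedidi and Rivero \cite{AJR} described $R$ by means of the paths of $\xi$. Write
\[
V(dx)=\int_0^\infty\pr(\xi_t\in dx)\,dt\quad(x\ge0),\qquad
H(dx)=\int_0^\infty\pr(\xi_t\in dx)\,\frac{dt}t\quad(x>0)
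\]
for the potential measure and the harmonic potential measure (h.p.m.). Let $G_x$ be the position of $\xi$ just before it passes above $x$, so that $x-G_x$ is the undershoot. Building on Berg \cite{Berg}, they obtained
\begin{equation}\label{LK}
\log\er[R^\zeta]=-\gamma_\phi\zeta+\int_{(0,\infty)}(e^{-\zeta x}-1+\zeta x)\frac{H(dx)}{e^x-1},\qquad \Re\zeta\ge0,
\end{equation}
for a real constant $\gamma_\phi$. They also wrote $\log R$ as a centred series of last positions below exponential levels.

Both $R$ and $I$ are equilibrium laws of natural Markov processes, which are in general not reversible. Our aim is to determine the $L^2$ spectral behaviour of these processes with no regularity assumption on $\phi$. It turns out that the h.p.m.\ and the undershoots decide when the spectral expansion converges.

We begin with $R$. Except in Theorem \ref{T3}, we assume that
\begin{equation}\label{A}
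\text{$\phi$ is not constant, and $\Pi(dx)=\pi(x)dx$ with $\pi$ non-increasing.}
\end{equation}
Equivalently, $\lambda\phi(\lambda)=\log\er[e^{\lambda Y_1}]$, where $Y$ is an arbitrary non-deterministic L\'evy process which has no positive jumps and does not drift to $-\infty$. The tail of its L\'evy measure is $\pi$. Let $X$ be its Lamperti transform \cite{Lamperti}: under $\pr_x$, $x>0$,
\[
X_v=xe^{Y_s}\qquad\text{when}\qquad v=x\int_0^se^{Y_u}du .
\]
The \emph{generalized Laguerre semigroup} is
\[
P_tf(x)=\er_{e^{-t}x}\big[f(X_{1-e^{-t}})\big],\qquad t\ge0 .
\]
The law $\nu$ of $R$ is invariant for $P_t$ and is carried by $(0,r)$, where $r=\phi(\infty)\le\infty$. We regard $P_t$ as a contraction of $L^2(\nu)$, with norm $\|\cdot\|$. For a polynomial $f$ set
\[
p_n(x)=\sum_{k=0}^n\binom nk\frac{(-x)^k}{M_k},\qquad
\ell_n(f)=\frac{(-1)^n}{n!}\er\big[R^nf^{(n)}(R)\big],\qquad S_nf=\ell_n(f)\,p_n .
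\]
On polynomials, which are dense in $L^2(\nu)$, one has
\begin{equation}\label{exp}
P_t=\sum_{n\ge0}e^{-nt}S_n .
\end{equation}
For $\phi(\lambda)=\lambda$ this is the classical Laguerre expansion. In general the projections $S_n$ are not orthogonal, and their norms may be infinite. So (\ref{exp}) alone gives neither the spectrum nor the speed of convergence to equilibrium.

These semigroups are the subject of the memoir of Patie and Savov \cite{PS}, who derive from (\ref{fact}) an intertwining with the classical Laguerre semigroup. They prove (\ref{exp}) on all of $L^2(\nu)$ for every $t>0$ when $a>0$, and for large $t$ when $\phi$ is asymptotic to a power. For wider classes of $\phi$ they prove it on smaller spaces. Exponential convergence to equilibrium is established for particular classes in \cite{PS} and by Miclo and Patie \cite{MP}. Our first result covers all cases. Define
\[
N=\pi(0+)/r\quad\text{if $a=0$ and $\pi(0+)<\infty$},\qquad N=\infty\quad\text{otherwise.}
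\]
Thus $N>0$, and $N<\infty$ exactly when $Y$ is a drift of speed $r<\infty$ minus a compound Poisson process.

\begin{teo}\label{T1}
Assume (\ref{A}) and let $t>0$.
\begin{itemize}
\item[(1)] The essential spectral radius of $P_t$ is $e^{-Nt/2}$, and its spectrum is
\[
\{z\in\mathbb C:\ |z|\le e^{-Nt/2}\}\ \cup\ \{e^{-nt}:\ n=0,1,\dots\}.
\]
\item[(2)] $P_t$ is compact if and only if $N=\infty$.
\item[(3)] For $n<N/2$ the eigenvalue $e^{-nt}$ is algebraically simple, with Riesz projection $S_n$. For each $0<\gamma<N/2$ there is $C<\infty$ such that
\[
\Big\|P_u-\sum_{n\le\gamma}e^{-nu}S_n\Big\|\le Ce^{-\gamma u},\qquad u\ge0 .
\]
Moreover $u^{-1}\log\|P_u-S_0\|\to-\min(1,N/2)$ as $u\to\infty$, and $\|P_u-S_0\|\le Ce^{-u}$ if $N>2$.
\end{itemize}
\end{teo}

Note that $S_0f=\int f\,d\nu$, so (3) gives the exact exponential rate of convergence to equilibrium. The number $N/2$ already occurs in \cite{PS}, where it governs the square integrability of the co-eigenfunctions.

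We turn to the convergence of the full series (\ref{exp}). Let
\[
T=\inf\Big\{t>0:\ \sup_{n\ge0} e^{-nt}\|S_n\|<\infty\Big\}\in[0,\infty].
\]
For $t>T$ the series converges in trace norm, and its sum is $P_t$ by density. For $t<T$, either some $S_n$ is unbounded or, by the uniform boundedness principle, the series diverges on some $f\in L^2(\nu)$. Hence $T$ is the exact threshold of the expansion. To compute it, put
\begin{equation}\label{D}
D(\zeta)=\frac12\int_{(0,\infty)}|1-e^{-\zeta x}|^2\,\frac{H(dx)}{e^x-1},\qquad\Re\zeta\ge0 .
\end{equation}
Logarithms and powers of complex numbers are principal ones.

\begin{teo}\label{T2}
Under (\ref{A}) we have $e^{-T}=\varrho$, where
\[
\varrho:=\sup\Big\{\rho\in[0,1):\ \sup_{|z|\le\rho,\ \Re\zeta\ge0}\big[\Re\big(\zeta\log(1-z)\big)-D(\zeta)\big]<\infty\Big\}.
\]
\end{teo}

This formula leads to simple criteria.

\begin{cor}\label{C1}
Under (\ref{A}), the following conditions are equivalent:
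\begin{itemize}
\item[(i)] $T<\infty$, that is, (\ref{exp}) holds on all of $L^2(\nu)$ for some $t$;
\item[(ii)] $\liminf_{x\downarrow0}x^{-1}\int_{(0,x]}yH(dy)>0$;
\item[(iii)] $\limsup_{x\downarrow0}x^{-1}\er[x-G_x]<1$;
\item[(iv)] $\liminf_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)>0$.
\end{itemize}
When they hold, $P_t$ is a contraction from $L^2(\nu)$ to $L^4(\nu)$ for all large $t$.
\end{cor}

\begin{cor}\label{C2}
Assume (\ref{A}).
\begin{itemize}
\item[(1)] If $\phi$ is regularly varying at infinity with index $\alpha\in[0,1]$, then $T=-\log(2^\alpha-1)$.
\item[(2)] The expansion (\ref{exp}) holds on all of $L^2(\nu)$ for every $t>0$ if and only if $(x-G_x)/x\to0$ in probability as $x\downarrow0$.
\end{itemize}
\end{cor}

The value $-\log(2^\alpha-1)$ was found by Patie and Savov \cite{PS17} for the explicit family of Gauss--Laguerre semigroups. Corollary \ref{C2} shows that it is the exact threshold for every regularly varying exponent.

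\begin{remark}
By (\ref{LK}),
\begin{equation}\label{Dmom}
|\er[R^\zeta]|=e^{-D(\zeta)}\,\er[R^{2\Re\zeta}]^{1/2},\qquad \Re\zeta\ge0 .
\end{equation}
So Theorem \ref{T2} says that the convergence of the expansion can be tested on the complex powers $x^\zeta$ alone. We make no claim about the critical time $t=T$.
\end{remark}

Our last result concerns $I$ and does not require (\ref{A}). Let $I_t=\int_0^te^{-\xi_s}ds$ and
\[
Q_tf(x)=\er\big[f(xe^{-\xi_t}+I_t)\big].
\]
This is the generalized Ornstein--Uhlenbeck semigroup of \cite{CPY}, and the law $\mu$ of $I$ is invariant for it. Particular cases model cell division and the TCP protocol; see \cite{PR,Bardet} for their convergence in $L^1$ and in total variation. Let $\beta=\overline\Pi(0+)$ be the total rate of jumps and killing.

\begin{teo}\label{T3}
Let $\xi$ be any subordinator with $\beta\in(0,\infty]$, and let $t>0$. The essential spectral radius of $Q_t$ on $L^2(\mu)$ is $e^{-\beta t/2}$, and $Q_t$ is compact if and only if $\beta=\infty$. The part of the spectrum in $\{|z|>e^{-\beta t/2}\}$ consists of the algebraically simple eigenvalues $1$ and $e^{-\phi(n)t}$, where $n\ge1$ and $\phi(n)<\beta/2$. In particular the exponential rate of convergence to equilibrium in $L^2(\mu)$ is exactly $\min(\phi(1),\beta/2)$.
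\end{teo}

Section \ref{S2} collects the tools and proves the three theorems. Section \ref{S3} relates the growth of $D$ to the undershoots and proves the corollaries. Section \ref{S4} contains examples.

\section{Preliminaries and proofs}\label{S2}

Throughout, $|B|$ is the Lebesgue measure of $B$, and $c,C$ are positive constants which may change from line to line.

\subsection{Preliminaries}

Since $\phi(1)\le\phi(n)\le n\phi(1)$, both $R$ and $I$ have some finite exponential moments. Their laws are therefore determined by their moments, and polynomials are dense in $L^2(\nu)$ and in $L^2(\mu)$. Taking $n$th roots of the moments shows that the essential suprema of $R$ and $I$ are $r$ and $1/a$.

We use the following facts from \cite[Lemmas 1, 2 and Corollary 3]{AJR}. Let $G^{(k)}$, $k>0$, be distributed as the last position below an independent exponential level of rate $k$, and put $\kappa(dx)=xH(dx)$. Then
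\begin{equation}\label{G}
\pr(G^{(k)}\in dx)=\phi(k)e^{-kx}V(dx),\qquad \er[G^{(k)}]=\frac{\phi'(k)}{\phi(k)}=\int e^{-kx}\kappa(dx).
\end{equation}
Let $R_{(n)}$ have the law $x^n\nu(dx)/M_n$. With independent variables on the right,
\begin{equation}\label{Gordon}
R\eqd R_{(n)}\,e^{-G^{(1)}-\dots-G^{(n)}},\qquad\text{and}\qquad \frac{R_{(n)}}{\phi(n+1)}\to1\ \text{ in probability.}
\end{equation}
Both statements in (\ref{Gordon}) can also be checked directly on moments.

Next, by \cite[Proposition 1]{BY2},
\begin{equation}\label{mom}
\er_x[X_v^n]=\sum_{k=0}^n\binom nk\frac{M_n}{M_k}x^kv^{n-k}.
\end{equation}
For a polynomial $f$ let
\[
\mathcal Mf(z)=\er\big[f((1-z)R)\big]=\sum_n z^n\ell_n(f).
\]
The map $\mathcal M$ is a bijection of the polynomials, and $\mathcal Mp_n(z)=z^n$. Formula (\ref{mom}) gives $\mathcal MP_tf(z)=\mathcal Mf(e^{-t}z)$. This proves (\ref{exp}) on polynomials and, taking $z=0$, the invariance of $\nu$. If $r<\infty$, then $Y$ is a drift of speed $r$ minus a subordinator. In that case $X_v\le X_0+rv$, so $P_t$ is indeed a Markov kernel on $(0,r)$.

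We write $\|K\|_e$ for the distance from an operator $K$ to the compact operators. The essential spectral radius is $r_e(K)=\lim_n\|K^n\|_e^{1/n}$. Points of the spectrum of modulus greater than $r_e(K)$ are isolated and have Riesz projections of finite rank. For a non-negative kernel $J$ and a measure $m$, the Cauchy--Schwarz inequality gives Schur's test:
\begin{equation}\label{Schur}
J1\le c_1\quad\text{and}\quad mJ\le c_2\,m\qquad\Longrightarrow\qquad\|J\|_{L^2(m)}\le\sqrt{c_1c_2}.
\end{equation}
The next lemma is a variant of the known principle that the essential norm is controlled by the lack of uniform integrability, see Wu \cite{Wu}.

\begin{lemma}\label{Less}
Let $K$ be a Markov kernel on $(0,b)$, $b\le\infty$, with an invariant probability density $m$ which is bounded away from zero on compact subsets of $(0,b)$. Let $\delta\ge0$ be such that, for every $A<\infty$,
\begin{equation}\label{Doeb}
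\lim_{\eta\downarrow0}\ \sup\{K(x,B):\ 0<x<A\wedge b,\ |B|\le\eta\}\le\delta .
\end{equation}
If $b=\infty$, assume also that $\int yK(x,dy)$ is bounded for bounded $x$, and that for every $\varepsilon>0$ there are $A<\infty$ and a kernel $0\le J\le K$ with
\begin{equation}\label{tail}
mJ\le\varepsilon m,\qquad J1(x)\ge1-\delta-\varepsilon\quad\text{for }x\ge A .
\end{equation}
Then $\|K\|_e\le\sqrt\delta$ on $L^2(m)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Take $A$ and $J$ from (\ref{tail}), or $A=b$ and $J=0$ if $b<\infty$. Let $k(x,y)$ be a jointly measurable density of the absolutely continuous part of $K(x,\cdot)$, and put
\[
K^M(x,dy)=k(x,y)\ind_{\{k(x,y)\le M\}}dy .
\]
The measure $(K-K^M)(x,\cdot)$ is the restriction of $K(x,\cdot)$ to a set of Lebesgue measure at most $1/M$. So we can choose $M$ and a compact set $F\subset(0,b)$ such that the kernel
\[
K_0(x,dy)=\ind_{\{x<A,\ y\in F\}}K^M(x,dy)
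\]
satisfies $K_01(x)\ge1-\delta-\varepsilon$ for $x<A$. Here we use that $(0,b)\setminus F$ has small measure if $b<\infty$, and Markov's inequality if $b=\infty$.

The density of $K_0(x,\cdot)$ with respect to $m$ is bounded, so $K_0$ is Hilbert--Schmidt. The kernel $K-K_0-\ind_{\{x\ge A\}}J$ lies between $0$ and $K$ and has total mass at most $\delta+\varepsilon$. By (\ref{Schur}), $\|K-K_0\|\le\sqrt\varepsilon+\sqrt{\delta+\varepsilon}$.
\end{proof}

\begin{lemma}\label{Ltri}
Let $K$ be a bounded operator on $L^2(m)$, where $m$ has a density and polynomials are dense. Suppose that $Kx^n-c_nx^n$ is a polynomial of degree less than $n$ for every $n$. Then the Riesz projection $S$ of any point $z$ of the spectrum with $|z|>r_e(K)$ has rank $\#\{n:c_n=z\}$. On polynomials of degree at most $n$, it is the spectral projection at $z$ of the restriction of $K$.
\end{lemma}

\begin{proof}
The space $E_n$ of polynomials of degree at most $n$ is finite-dimensional and invariant, so the resolvent of $K$ preserves it. This gives the second claim. The increasing union of the spaces $SE_n$ is dense in the finite-dimensional range of $S$, hence equal to it. This gives the first claim.
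\end{proof}

\subsection{The density of $R$ and the passage times of $X$}

The use of self-decomposability in the following proof comes from \cite{PS}.

\begin{lemma}\label{Ldens}
The law $\nu$ has a density, also written $\nu$, with the following properties.
\begin{itemize}
\item[(1)] It is bounded away from zero on compact subsets of $(0,r)$.
\item[(2)] There is an integer $j\ge2$ such that $\nu(y)\ge cy^{j-2}$ for almost all small $y$.
\item[(3)] If $r=\infty$, then $\nu$ is non-increasing near infinity and, for each $h>0$, we have $\nu(ye^h)\le C_h\,\nu(y)/y$ for almost all large $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi(\cdot+1)$ also satisfies (\ref{A}). The corresponding spectrally negative process $Y'$ has mean $\phi(1)>0$. By \cite[Proposition 2]{BY2}, the moment of order $-n$ of $\int_0^\infty e^{-Y'_s}ds$ is $M_n$, so this integral is distributed as $1/R$. Splitting it at the first passage time of $Y'$ at a positive level shows that it is self-decomposable. It is not constant, because $M_2>M_1^2$.

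Hence $1/R$ is unbounded and has a unimodal density $g$, see \cite[Corollary 24.4, Theorems 27.13 and 53.1]{Sato}. Its support is $[1/r,\infty)$. Since $\nu(y)=y^{-2}g(1/y)$, (1) follows. If $r=\infty$, then $g$ is not non-increasing on $(0,\infty)$, as otherwise $\er[R]=\infty$. So $g$ is non-decreasing near $0$, and $\nu$ is non-increasing near infinity.

By (\ref{G}) and (\ref{Gordon}) with $n=1$,
\begin{equation}\label{inteq}
\nu(y)=\int_{[0,\infty)}ye^x\,\nu(ye^x)\,V(dx)\qquad\text{for almost all }y .
\end{equation}
For large $y$ this gives $\nu(y)\ge y\,\nu(ye^h)V[0,h]$, which proves (3).

To prove (2), fix $y_0$ with $y_0e^2<r$. By (1) and (\ref{inteq}), $\nu(y)\ge cV[x,x+2]$ for almost all $y<y_0$, where $x=\log(y_0/y)$. Remove from $\xi$ the killing and the jumps larger than $1$. By (\ref{A}) the remaining subordinator is not zero. So, for a suitable $C$ and all $x\ge0$, it exceeds $x$ at time $C(1+x)$ with probability at least $1/2$. It follows that $\xi$ passes above $x$ at a point of $[x,x+1]$ with probability at least $\frac12e^{-\overline\Pi(1)C(1+x)}$. By the strong Markov property,
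\[
V[x,x+2]\ge\tfrac12e^{-\overline\Pi(1)C(1+x)}\,V[0,1],
\]
and (2) follows.
\end{proof}

Let $\sigma_y=\inf\{v:X_v>y\}$. As $X$ has no upward jumps, $X_{\sigma_y}=y$ when $X_0\le y$.

\begin{lemma}\label{LX}
Let $v>0$.
\begin{itemize}
\item[(1)] For $x\le y$ we have $\er_x[\sigma_y]\le(y-x)/\phi(1)$ and $\pr_x(\sigma_y>v)\le2^{-\lfloor\phi(1)v/(2y)\rfloor}$.
\item[(2)] For $0<y'<y$,
\[
\lim_{\eta\downarrow0}\ \sup\{\pr_x(X_v\in B,\ \sigma_y\le v):\ x\le y',\ |B|\le\eta\}\le(y'/y)^N .
\]
\item[(3)] For Borel $f\ge0$ we have $\int_0^\infty\er_x[f(X_v)]\,dx\le\int_0^\infty f(y)\,dy$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (\ref{mom}), $X_u-\phi(1)u$ is a martingale, and optional stopping gives the first bound. It implies $\pr_x(\sigma_y>2y/\phi(1))\le1/2$ for all $x\le y$. Iteration gives the second bound.

(2) Let $\overline Y$ be the running supremum of $Y$, let $\tau_h=\inf\{s:Y_s>h\}$, and put
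\[
Z_h=\int_0^{\tau_h}e^{Y_s-\overline Y_s}ds,\qquad h\ge0 .
\]
By the strong Markov property $Z$ is a subordinator. It jumps exactly when $\tau$ does. Now $\tau$ has no jump on $[0,h]$ if and only if $Y$ increases continuously and strictly up to the level $h$. This has probability $e^{-\pi(0+)h/r}$ if $N<\infty$, and probability zero otherwise. So the L\'evy measure $\Pi_Z$ of $Z$ has total mass $N$.

Put $d=\log(y/y')$. Under $\pr_{y'}$,
\[
\sigma_y=y'\int_0^{\tau_d}e^{Y_s}ds=y'\int_{(0,d]}e^h\,dZ_h .
\]
This variable is infinitely divisible. Its L\'evy measure is the image of $\ind_{(0,d]}(h)\,dh\,\Pi_Z(dz)$ under $(h,z)\mapsto y'e^hz$, which is absolutely continuous with total mass $Nd$. The singular part of the law of $\sigma_y$ therefore has mass at most $e^{-Nd}=(y'/y)^N$.

Given $\varepsilon>0$, this law is thus the sum of a measure with density bounded by some $M$ and a measure of mass at most $(y'/y)^N+\varepsilon$. By the strong Markov property at $\sigma_{y'}$, the same is true under $\pr_x$ for all $x\le y'$, with the same $M$. The strong Markov property at $\sigma_y$ now gives
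\[
\pr_x(X_v\in B,\ \sigma_y\le v)\le(y'/y)^N+\varepsilon+M\int_0^v\pr_y(X_u\in B)\,du .
\]
It remains to see that the last integral is an absolutely continuous measure of $B$. At an independent exponential time, $Y$ is the sum of an exponential variable and an independent variable \cite[Chapter VII]{Bertoin}. Hence $Y$, and so $X$, spends no time in a given null set.

(3) This is a form of the duality in \cite{BY3}; here is a direct argument. Let $A_s=\int_0^se^{Y_u}du$ and $\widehat A_s=\int_0^se^{-Y_u}du$. By time reversal, $(e^{-Y_s}A_s,Y_s)\eqd(\widehat A_s,Y_s)$. For Borel $g\ge0$, the substitution $y=xe^{Y_s}$ gives
\begin{align*}
\int_0^\infty dx\int_0^\infty g(v)\er_x[f(X_v)]\,dv
&=\int_0^\infty ds\ \er\int_0^\infty g(xA_s)f(xe^{Y_s})\,xe^{Y_s}dx\\
&=\int_0^\infty dy\,f(y)\,\er\int_0^\infty g(y\widehat A_s)\,ye^{-Y_s}ds\ \le\ \int f\int g .
\end{align*}
So the claim holds for almost all $v$. For continuous $f$ it extends to all $v$ by right-continuity of the paths and Fatou's lemma. This suffices, since the claim is an inequality between measures.
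\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Write $s=e^{-t}$, so that $P_t(x,B)=\pr_{sx}(X_{1-s}\in B)$.

\emph{Step 1: if $N=\infty$, then $P_t$ is compact.} We apply Lemma \ref{Less} with $\delta=0$. Fix $A<\infty$ and $h>0$. For $sx\in((i-1)h,ih]$, use Lemma \ref{LX}(1) and (2) with $y'=ih$ and $y=(i+1)h$. Only finitely many $i$ are needed for $x<A$. So the left side of (\ref{Doeb}) is at most $2h/(\phi(1)(1-s))$. As $h$ is arbitrary, (\ref{Doeb}) holds. This settles the case $r<\infty$.

Let $r=\infty$. By (\ref{mom}), $\int yP_t(x,dy)\le x+\phi(1)$. Put
\[
J(x,dy)=\ind_{\{x\ge A,\ xe^{-2t}\le y\le xe^{-t/2}\}}\,P_t(x,dy).
\]
By scaling, the law of $y/x$ under $P_t(x,dy)$ is that of $sX_{(1-s)/(sx)}$ under $\pr_1$. It converges to the point mass at $e^{-t}$ as $x\to\infty$. Hence $J1\ge1-\varepsilon$ on $[A,\infty)$ for large $A$. Also, for large $A$, Lemmas \ref{Ldens}(3) and \ref{LX}(3) give
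\[
\nu J(dy)\le\ind_{\{y\ge Ae^{-2t}\}}\,\nu(ye^{t/2})\int_0^\infty P_t(x,dy)\,dx
\le\ind_{\{y\ge Ae^{-2t}\}}\,e^t\,\nu(ye^{t/2})\,dy\le\varepsilon\,\nu(y)\,dy .
\]
This is (\ref{tail}).

\emph{Step 2: if $N<\infty$, then $r_e(P_t)\le e^{-Nt/2}$.} Now $r<\infty$. Fix $\varepsilon\in(0,1)$ and use Lemma \ref{LX} with $y'=sr$ and $y=s^\varepsilon r$. Lemma \ref{Less} gives
\[
\|P_t\|_e^2\le s^{(1-\varepsilon)N}+2^{-\lfloor\phi(1)(1-s)/(2s^\varepsilon r)\rfloor}\le2e^{-(1-\varepsilon)Nt}
\]
for all large $t$. Apply this to $P_{nt}=P_t^n$, take $n$th roots, and let $n\to\infty$ and then $\varepsilon\to0$.

\emph{Step 3: if $N<\infty$ and $\Re\lambda>N/2$, then $e^{-\lambda t}$ is an eigenvalue.} We have
\[
r-\phi(k)=\int_0^\infty e^{-kx}\pi(x)dx\sim\frac{\pi(0+)}k ,
\]
and so $M_k=r^kk^{-N+o(1)}$. Thus $e_k(x)=x^k/M_k$ has norm $M_{2k}^{1/2}/M_k=k^{N/2+o(1)}$. By (\ref{mom}), the generator $\mathcal A$ of $P$ acts on polynomials by $\mathcal Ae_k=k(e_{k-1}-e_k)$.

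Define $c_0=1$ and $(k+1)c_{k+1}=(k-\lambda)c_k$. Then $c_k=O(k^{-1-\Re\lambda})$, so $f_n=\sum_{k\le n}c_ke_k$ converges in $L^2(\nu)$. The limit $f$ is a power series on $(0,r)$ with constant term $1$, so $f\neq0$. Moreover
\[
(\mathcal A+\lambda)f_n=-(n-\lambda)c_ne_n\longrightarrow0\qquad\text{in }L^2(\nu).
\]
Letting $n\to\infty$ in
\begin{equation}\label{Duh}
P_tf_n-e^{-\lambda t}f_n=\int_0^te^{-\lambda(t-u)}P_u(\mathcal A+\lambda)f_n\,du
\end{equation}
gives $P_tf=e^{-\lambda t}f$.

\emph{Conclusion.} If $N<\infty$, Step 3 shows that the closed disc of radius $e^{-Nt/2}$ lies in the spectrum. Its points are not isolated, so Step 2 is an equality and $P_t$ is not compact. If $N=\infty$, the disc is $\{0\}$, which lies in the spectrum by Step 1. Each $e^{-nt}$ is an eigenvalue by (\ref{exp}). Lemma \ref{Ltri} shows that there is no other spectrum outside the disc, and it identifies the Riesz projections. The estimates in (3) follow from the spectral radius formula, applied to $P_1-\sum_{n\le\gamma}e^{-n}S_n$ and to $P_1-S_0$. For the last one take $\gamma=1$. \qed

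\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the norms of the $p_n$.} Let $L_n(x)=\sum_k\binom nk(-x)^k/k!$ be the Laguerre polynomial. As observed in \cite{PS}, $p_n(x)=\er[L_n(xI)]$. So (\ref{fact}) and Jensen's inequality give $\|p_n\|^2\le\er[L_n(\mathbf e)^2]=1$. In the other direction, for $n\ge1$,
\[
|p_n(x)-1|\le(1+x/\phi(1))^n-1\le\tfrac12\qquad\text{for }0\le x\le\phi(1)/(3n).
\]
By Lemma \ref{Ldens}(2) it follows that $\|p_n\|\ge c(n+1)^{-j}$. Since $\|S_n\|=\|\ell_n\|\,\|p_n\|$, we may replace $\|S_n\|$ by $\|\ell_n\|$ in the definition of $T$.

\emph{Step 2: $e^{-T}\le\varrho$.} Let $0<\rho<e^{-T}$. The series $\Lambda_z=\sum_nz^n\ell_n$ defines bounded functionals on $L^2(\nu)$, analytic in $z$ on a neighbourhood of $\{|z|\le\rho\}$.

For real $z$, the functional $\Lambda_z$ is integration against a finite signed measure with a density in $L^2(\nu)$. By the Cauchy--Schwarz inequality this measure has some finite exponential moments. It has the same moments as $(1-z)R$, so it is the law of $(1-z)R$. Hence, for $\Re\zeta\ge0$,
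\[
\Lambda_z(x^\zeta)=(1-z)^\zeta\,\er[R^\zeta]
\]
for real $z$, and then for all $|z|\le\rho$ by analyticity. Therefore
\[
|(1-z)^\zeta|\,|\er[R^\zeta]|\le C\,\er[R^{2\Re\zeta}]^{1/2},
\]
and (\ref{Dmom}) gives $\rho\le\varrho$.

\emph{Step 3: $\varrho\le e^{-T}$.} Let $0<\rho<\varrho$. We shall prove that for all polynomials $f$
\begin{equation}\label{goal}
|\er[f(wR)]|\le C\|f\|,\qquad|w-1|\le\rho .
\end{equation}
Cauchy's estimates for $\mathcal Mf$ then give $\|\ell_n\|\le C\rho^{-n}$, so $\rho\le e^{-T}$. All constants below are uniform in $w$.

First, $r=\infty$. Indeed, taking $z=-\rho$ and $\zeta=n$ in the definition of $\varrho$ gives $(1+\rho)^{2n}\le CM_{2n}/M_n^2$. If $r$ were finite, the $n$th root of the right side would tend to $1$.

Choose $\rho'\in(\rho,\varrho)$. For small $\varepsilon>0$, every point within distance $4\varepsilon$ of $\{\log w:|w-1|\le\rho\}$ is the logarithm of a point of $\{|w-1|\le\rho'\}$. Apply the definition of $\varrho$ at the point $\log w+4\varepsilon\overline\zeta/|\zeta|$, and use (\ref{Dmom}). We get
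\begin{equation}\label{margin}
\big|w^\zeta\,\er[R^\zeta]\big|\le Ce^{-4\varepsilon|\zeta|}\,\er[R^{2\Re\zeta}]^{1/2},\qquad\Re\zeta\ge0 .
\end{equation}
So the inverse Mellin transform
\[
m_w(x)=\frac1{2\pi i}\int_{\Re\zeta=u}w^\zeta\,\er[R^\zeta]\,x^{-\zeta}d\zeta,\qquad x>0,
\]
is well defined, and by Cauchy's theorem it does not depend on $u\ge0$. Taking $u=n/2$ and using $|\zeta|\ge(\Re\zeta+|\operatorname{Im}\zeta|)/2$ in (\ref{margin}), we obtain
\begin{equation}\label{up}
|m_w(x)|^2\le Ce^{-2\varepsilon n}x^{-n}M_n,\qquad x>0,\ n=0,1,\dots
\end{equation}
By Mellin inversion,
\begin{equation}\label{mellin}
\int_0^\infty x^{k-1}m_w(x)\,dx=w^kM_k,\qquad k\ge1 .
\end{equation}

We now compare $m_w$ with $\nu$. For large $x$, let $n=n(x)$ be the least integer with $\phi(n+1)\ge xe^{\varepsilon/2}$. Then $n+1\ge x/\phi(1)$. Also $\phi(n+1)/x\to e^{\varepsilon/2}$ as $x\to\infty$, because $\phi(n+1)/\phi(n)\to1$. By (\ref{Gordon}), $\pr(x\le R_{(n)}\le xe^\varepsilon)\ge1/2$ for large $x$. As $\nu$ is non-increasing there,
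\[
\tfrac12M_n\le\int_x^{xe^\varepsilon}y^n\nu(y)\,dy\le(xe^\varepsilon)^{n+1}\nu(x).
\]
Together with (\ref{up}), this gives
\[
\frac{|m_w(x)|^2}{\nu(x)}\le Cxe^{-\varepsilon n}\le Cxe^{-\varepsilon x/\phi(1)}\qquad\text{for large }x .
\]
For the other values of $x$ we use $|m_w|\le C$, which is (\ref{up}) with $n=0$, and Lemma \ref{Ldens}(1) and (2). The result is
\begin{equation}\label{chi}
\int_0^\infty x^{j-2}\,\frac{|m_w(x)|^2}{\nu(x)}\,dx\le C .
\end{equation}

The decomposition into last positions removes the factor $x^{j-2}$. Given a polynomial $f$, put
\[
\tilde f(x)=\er\big[f(xe^{-G^{(1)}-\dots-G^{(j)}})\big].
\]
This is again a polynomial. By (\ref{Gordon}) and Jensen's inequality, $\int|\tilde f|^2x^j\,d\nu\le M_j\|f\|^2$. By (\ref{Gordon}) and (\ref{mellin}),
\[
\er[f(wR)]=\frac{\er[R^j\tilde f(wR)]}{M_j}=\frac1{w^jM_j}\int_0^\infty x^{j-1}\tilde f(x)\,m_w(x)\,dx .
\]
The Cauchy--Schwarz inequality and (\ref{chi}) now give (\ref{goal}). \qed

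\subsection{Proof of Theorem \ref{T3}}

\emph{Step 1: the density of $I$.} By \cite{PRS}, which extends \cite{CPY}, $I$ has a density $\mu$ on $(0,1/a)$ satisfying
\[
(1-ax)\mu(x)=\int_x^\infty\overline\Pi(\log(y/x))\,\mu(y)\,dy .
\]
Fix $h>0$ with $\overline\Pi(h)>0$. Then
\begin{equation}\label{mulow}
\mu(x)\ge\overline\Pi(h)\,\pr(x<I\le xe^h),\qquad0<x<1/a .
\end{equation}
So $\mu$ is positive immediately to the left of every positive point of its support. The support thus has no gap in $(0,1/a)$, and the right side of (\ref{mulow}) is positive and continuous. Hence $\mu$ is bounded away from zero on compact subsets of $(0,1/a)$.

The strong Markov property at the time when $I_t$ reaches $y$ gives $\pr(I>y+y')\le\pr(I>y)\pr(I>y')$. If $a=0$, it follows that $\pr(I>by)/\pr(I>y)\to0$ as $y\to\infty$ for every $b>1$. By (\ref{mulow}),
\begin{equation}\label{murapid}
\pr(I>by)/\mu(y)\to0\qquad\text{as }y\to\infty .
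\end{equation}

\emph{Step 2: smoothing.} Let $W_x=xe^{-\xi_t}+I_t$. Let $\Omega_t$ be the event that $\xi$ jumps or is killed before time $t$; its probability is $1-e^{-\beta t}$. We claim that
\begin{equation}\label{smooth}
\sup\{\pr(W_x\in B,\ \Omega_t):\ x>0,\ |B|\le\eta\}\to0\qquad\text{as }\eta\to0 .
\end{equation}
Realize $\xi$ as an unkilled subordinator $\xi^\circ$, killed at an independent time.

On the event of killing before $t$, condition on $\xi^\circ$. Then $W_x$ is a function of the killing time with slope at least $e^{-\xi^\circ_t}$, and the killing time has a bounded density.

Next consider the event that there is no killing before $t$ and at least one jump exceeds a given $h'>0$. Given their number, these jumps occur at independent uniform times in $[0,t]$. Condition on everything except the time of one of them. Then $\xi_t$ is fixed, and $I_t$ is a function of this time with slope at least $(1-e^{-h'})e^{-\xi_t}$.

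In both cases the conditional probability of $W_x\in B$ is at most $|B|$ times a finite random variable which does not depend on $x$ or $B$. Dominated convergence, followed by $h'\to0$, proves (\ref{smooth}).

\emph{Step 3: $\|Q_t\|_e\le e^{-\beta t/2}$.} By (\ref{smooth}), the kernel $K=Q_t$ on $(0,1/a)$ satisfies (\ref{Doeb}) with $\delta=e^{-\beta t}$, even for $A=\infty$. If $a>0$, Lemma \ref{Less} applies at once.

Let $a=0$. We have $W_x\le x+t$, so only (\ref{tail}) remains to be checked. With $K^M$ as in the proof of Lemma \ref{Less}, choose $M$ such that $K^M1\ge1-\delta-\varepsilon/3$ everywhere. Off $\Omega_t$ the variable $W_x$ is constant, so $K^M(x,\cdot)\le\pr(W_x\in\cdot\,,\Omega_t)$. Choose $y_0>0$ with $\pr(I_t<y_0)\le\varepsilon/3$. Since $\xi_t>0$ on $\Omega_t$, there is $b>1$ such that $\pr(W_x>x/b,\ \Omega_t)\le\varepsilon/3$ for all large $x$. So, for large $A$, the kernel
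\[
J(x,dy)=\ind_{\{x\ge A,\ y_0\le y\le x/b\}}K^M(x,dy)
\]
satisfies $J1\ge1-\delta-\varepsilon$ on $[A,\infty)$. Moreover
\[
\mu J(dy)\le M\,\pr\big(I\ge\max(A,by)\big)\ind_{\{y\ge y_0\}}\,dy .
\]
This is at most $\varepsilon\mu(y)dy$ for large $y$, by (\ref{murapid}). The same holds on the remaining compact interval once $A$ is large. Thus Lemma \ref{Less} applies. In particular $Q_t$ is compact if $\beta=\infty$.

\emph{Step 4: eigenvalues.} The semigroup $Q$ preserves the polynomials of each degree. Its generator acts by $\mathcal B1=0$ and $\mathcal Bx^k=kx^{k-1}-\phi(k)x^k$ for $k\ge1$.

Let $\beta<\infty$ and $\lambda\in(\beta/2,\beta)$, with $\lambda$ different from all the $\phi(k)$. Define $c_0=1$, $c_1=-\lambda$ and $(k+1)c_{k+1}=(\phi(k)-\lambda)c_k$ for $k\ge1$. Then $f_n=\sum_{k\le n}c_kx^k$ satisfies
\[
(\mathcal B+\lambda)f_n=-(\phi(n)-\lambda)c_nx^n,\qquad n\ge1 .
\]
The norm of $c_kx^k$ in $L^2(\mu)$ is $u_k=|c_k|\sqrt{(2k)!/M_{2k}}$. Since $\phi(k)=ak+\beta+o(1)$,
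\[
\frac{u_{k+1}}{u_k}\to\frac{2(\beta-\lambda)}\beta<1\quad(a=0),\qquad
\frac{u_{k+1}}{u_k}=1-\frac{1+(\lambda-\beta/2)/a+o(1)}k\quad(a>0).
\]
In both cases $\sum u_k<\infty$ and $ku_k\to0$. As in (\ref{Duh}), $f_n$ converges to an eigenfunction of $Q_t$ with eigenvalue $e^{-\lambda t}$. These eigenvalues are not isolated, so $r_e(Q_t)\ge e^{-\beta t/2}$ and $Q_t$ is not compact.

Lemma \ref{Ltri} now describes the spectrum outside the disc. The eigenvalues there are simple because $\phi$ is either strictly increasing or identically equal to $\beta$. The rate of convergence follows from the spectral radius formula. \qed

\section{Further properties of harmonic potentials and undershoots}\label{S3}

The corollaries rest on the behaviour near zero of
\[
k(x)=\er[G_x]/x\in[0,1].
\]
Let $F(u)=(1-e^{-u})^2/u^2$ and $\omega(u)=-\frac12uF'(u)$. The function $\omega$ is positive on $(0,\infty)$, and $\int_0^\infty\omega=\frac12\int_0^\infty F=\log2$.

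\begin{lemma}\label{Lk}
We have $xk(x)=\kappa(0,x]$ for $x>0$. Moreover, for $s>0$, and for $\Re\zeta\ge0$ with $|\zeta|\ge1$,
\begin{equation}\label{three}
\frac{s\phi'(s)}{\phi(s)}=\int_0^\infty k\Big(\frac us\Big)ue^{-u}du,\qquad
\frac{D(s)}s\le\int_0^\infty k\Big(\frac us\Big)\omega(u)du,\qquad
\frac{D(\zeta)}{|\zeta|}\ge\frac1{64}\,k\Big(\frac1{|\zeta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{G}), the right-continuous functions $\er[G_x]$ and $\kappa(0,x]$ have the same Laplace transform. So they are equal, and the first formula follows by integration by parts. Since $e^x-1\ge x$, we have $D(s)\le\frac12s^2\int F(sx)\kappa(dx)$. Another integration by parts gives the second formula. For the third, restrict (\ref{D}) to $x\le1/|\zeta|$, where $|1-e^{-\zeta x}|\ge|\zeta|x/4$ and $e^x-1\le2x$.
\end{proof}

Taking $z=-\rho$ and real $\zeta$ in the definition of $\varrho$, we also see that
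\begin{equation}\label{real}
\log(1+\varrho)\le\liminf_{s\to\infty}D(s)/s .
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{Lk}, both (ii) and (iii) say that $\liminf_{x\downarrow0}k(x)>0$. Assume this. Then (iv) follows from (\ref{three}) and Fatou's lemma. Also $D(\zeta)\ge c|\zeta|$ for large $|\zeta|$, so $\varrho>0$. This is (i), by Theorem \ref{T2}.

Conversely, suppose that $k(x_i)\to0$ along a sequence $x_i\to0$. Fix $A>0$ and put $s_i=A/x_i$. As $xk(x)$ is non-decreasing, $k(u/s_i)\le(A/u)k(x_i)\to0$ for $u\le A$. By (\ref{three}) and dominated convergence,
\[
\limsup_i\frac{D(s_i)}{s_i}\le\int_A^\infty\omega(u)du,\qquad
\limsup_i\frac{s_i\phi'(s_i)}{\phi(s_i)}\le\int_A^\infty ue^{-u}du .
\]
Since $A$ is arbitrary, (iv) fails. By (\ref{real}), $\varrho=0$, so (i) fails too.

For the last assertion, concavity of $\phi$ gives $M_{4n}\le4^{4n}M_n^4$, and hence $\|p_n\|_{L^4}\le5^n$. If $T<\infty$, the norms $\|\ell_n\|$ grow at most exponentially. So, for large $t$, (\ref{exp}) gives $\|P_tg\|_{L^4}\le\frac12\|g\|$ whenever $\int g\,d\nu=0$. Write a real $f$ as $b+g$, with $b$ constant and $g$ centred, and put $h=P_tg$. Using $4|bh^3|\le2b^2h^2+2h^4$,
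\[
\|b+h\|_{L^4}^4\le b^4+8b^2\|h\|_{L^4}^2+3\|h\|_{L^4}^4\le(b^2+\|g\|^2)^2=\|f\|^4 .
\]
For complex $f$ use $|P_tf|\le P_t|f|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By the theorems of Karamata and the monotone density theorem \cite[Chapter 1]{BGT}, three statements are equivalent: $\phi$ is regularly varying at infinity with index $\alpha$; $s\phi'(s)/\phi(s)\to\alpha$ as $s\to\infty$; and $k(x)\to\alpha$ as $x\downarrow0$.

(1) Let $\kappa_s$ be the measure with distribution function $uk(u/s)$. For $|\theta|\le\pi/2$,
\[
\frac{D(se^{i\theta})}s=\frac12\int_{(0,\infty)}\frac{|1-\exp(-e^{i\theta}u)|^2}{u\,s(e^{u/s}-1)}\,\kappa_s(du).
\]
The distribution functions are bounded by $u$ and tend to $\alpha u$. The integrands are bounded by $\min(1,4/u^2)$, and they converge uniformly in $\theta$ and in bounded $u$. Hence $D(se^{i\theta})/s\to\alpha\,d(\theta)$ uniformly in $\theta$, where
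\[
d(\theta)=\frac12\int_0^\infty|1-\exp(-e^{i\theta}u)|^2\frac{du}{u^2}=\cos\theta\,\log(2\cos\theta)+\theta\sin\theta .
\]
The integral is evaluated with the formula $\int_0^\infty(e^{-\zeta u}-1+\zeta(1-e^{-u}))u^{-2}du=\zeta\log\zeta$. Since $d(0)=\log2$, (\ref{real}) gives $\varrho\le2^\alpha-1$. This settles the case $\alpha=0$.

Let $\alpha>0$, $\rho<2^\alpha-1$ and $|z|\le\rho$. Put $v=(1-z)^{1/\alpha}$. Integrating the derivative along $[0,z]$ gives
\[
|v-1|\le(1+\rho)^{1/\alpha}-1<1 .
\]
By continuity in $z$, $\log(1-z)=\alpha\log v$. Write $v=|v|e^{-i\eta}$, so that $|\eta|<\pi/2$ and $|v|<2\cos\eta$. Then
\[
\Re(e^{i\theta}\log v)=\cos\theta\,\log|v|+\eta\sin\theta\le\cos\theta\,\log(2\cos\eta)+\eta\sin\theta\le d(\theta),
\]
because the third expression is concave in $\eta$ and has its supremum at $\eta=\theta$. The first inequality is strict for $|\theta|<\pi/2$, and the second for $|\theta|=\pi/2$. By compactness,
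\[
\Re\big(e^{i\theta}\log(1-z)\big)\le\alpha\,d(\theta)-c
\]
for all such $z$ and $\theta$. So $\rho\le\varrho$, and $\varrho=2^\alpha-1$.

(2) The relative undershoot tends to zero in probability if and only if $k(x)\to1$. In that case $T=0$ by (1). Conversely, let $T=0$. By (\ref{real}) and (\ref{three}),
\[
\int_0^\infty\big(1-k(u/s)\big)\,\omega(u)\,du\to0\qquad\text{as }s\to\infty .
\]
So for each $\varepsilon\in(0,1)$ there are $u_s\in[1-\varepsilon,1]$ with $k(u_s/s)\to1$. As $xk(x)$ is non-decreasing, $k(1/s)\ge(1-\varepsilon)k(u_s/s)$. Hence $k(x)\to1$.
\end{proof}

\section{Examples}\label{S4}

Complete Bernstein functions have completely monotone L\'evy densities, so the non-constant ones satisfy (\ref{A}). We refer to \cite{SSV} for this class.

\begin{example}
For the stable subordinator, $\phi(\lambda)=\lambda^\alpha$ and $H(dx)=\alpha\,dx/x$. Here $N=\infty$ and $T=-\log(2^\alpha-1)$. For any $\phi$ satisfying (\ref{A}) with $a>0$, the index is $1$ and $T=0$, as was known from \cite{PS}. A Gaussian component in $Y$ is not necessary for this. The complete Bernstein function $\phi(\lambda)=\lambda/\log(1+\lambda)$ has $a=0$ and $T=0$.
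\end{example}

\begin{example}
For the gamma subordinator, $\phi(\lambda)=\log(1+\lambda)$, we have $N=\infty$ and $T=\infty$. Each $P_t$ is compact, its non-zero eigenvalues are simple, its eigenfunctions are complete, and $\|P_t-S_0\|\le Ce^{-t}$. Nevertheless there is no $t$ for which (\ref{exp}) converges on all of $L^2(\nu)$. By Theorem \ref{T1}(3), it is an asymptotic series as $t\to\infty$.
\end{example}

\begin{example}
The order of growth of $\phi$ does not determine $T$. Let $\eta$ vanish on the intervals $[e^{n^2},ne^{n^2}]$, $n\ge2$, and equal $1/2$ elsewhere. The complete Bernstein function
\[
\phi(\lambda)=\exp\int_0^\infty\Big(\frac1{1+u}-\frac1{\lambda+u}\Big)\eta(u)\,du
\]
satisfies $\phi(\lambda)=\lambda^{1/2+o(1)}$ at infinity. However
\[
\frac{\lambda\phi'(\lambda)}{\phi(\lambda)}=\int_0^\infty\frac{\eta(\lambda u)}{(1+u)^2}\,du
\]
tends to zero along $\lambda=\sqrt n\,e^{n^2}$. So $T=\infty$ by Corollary \ref{C1}.
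\end{example}

\begin{example}
Let $\phi(\lambda)=\lambda/(\lambda+b)$ with $b>0$. Then $N=b$ and $R$ has the Beta$(1,b)$ law. The spectrum of $P_t$ contains the disc of radius $e^{-bt/2}$. For $b<2$ the rate of convergence in $L^2(\nu)$ is $b/2$, although every polynomial relaxes at rate at least $1$.
\end{example}

\begin{example}
Let $\phi(\lambda)=1-b^\lambda$ with $0<b<1$. Then $Q_t$ describes a quantity which grows at unit speed and is multiplied by $b$ at the times of a unit Poisson process, as in the TCP model with constant loss rate. By Theorem \ref{T3}, its rate of convergence in $L^2(\mu)$ is $\min(1-b,1/2)$. The usual value $b=1/2$ is the one at which the first non-trivial eigenvalue reaches the essential spectral radius.
\end{example}

\end{document}
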